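\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PPP}{\mathcal P}
\newcommand{\OG}{\mathrm O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title{Exceptional lattices of singular $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singular $K3$ surfaces whose automorphism group has a non-zero finite orbit in the N\'eron--Severi lattice: they are the two surfaces of discriminant $3$ and $4$. This solves a classification problem of Nikulin in Picard number $20$. We deduce that every other singular $K3$ surface has an automorphism of Salem degree $20$.
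\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a complex projective $K3$ surface $X$ can be studied by means of hyperbolic geometry. The nef cone of $X$ is a fundamental domain for the Weyl group of the N\'eron--Severi lattice $S_X$. By the Torelli theorem \cite{PS}, the group $\Aut(X)$ maps, with finite kernel, onto a subgroup of finite index in the symmetry group of this cone.

Usually this symmetry group is so large that every non-zero class has an infinite orbit. Nikulin \cite{N2} proved that, in Picard number $\rho\ge 6$, only finitely many lattices $S_X$ fail to have this property, and he posed the problem of finding them. Two parts of the list are known: the lattices for which $\Aut(X)$ is finite \cite{N1}, and those for which it is infinite but has zero entropy \cite{BM,Y2}. For the corresponding problem on lattices of large rank, see \cite{GM}.

The surfaces with the maximal Picard number $\rho=20$ are called \emph{singular}. Their automorphism groups are always infinite \cite{SI}, and one may ask:
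\begin{itemize}
\item Which singular $K3$ surfaces belong to Nikulin's list?
\item Which of them contain a curve that is invariant under all automorphisms?
\item Which of them have an automorphism of the largest possible Salem degree?
\end{itemize}
Vinberg \cite{V2} described $\Aut(X)$ for the two smallest discriminants, and both surfaces belong to the list. Generators of $\Aut(X)$ have since been obtained for some further singular $K3$ surfaces by Borcherds' method \cite{Bo}; see, for example, \cite{KK,U}. That method treats one surface at a time.

A different approach is due to Esnault--Oguiso--Yu \cite{EOY}, who produced automorphisms of maximal Salem degree from elliptic fibrations, one of which is required to have maximal Mordell--Weil rank. Yu \cite{Y1} then expressed the maximal Salem degree through the span of the elliptic fibrations with infinite automorphism group, and applied this to supersingular $K3$ surfaces.

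We answer the three questions for all singular $K3$ surfaces. We start from a fibration with a fiber of type $\widetilde D_{16}$, and split that fiber in two by passing to neighboring fibrations (compare \cite{EK}). The new point is that the translations of these neighbors move the components of the original fiber in incompatible ways. They impose enough linear conditions to annihilate every class with a finite orbit. The conditions depend only on the residue of one integer modulo $4$, and can be solved by hand.

\subsection{Definition of the exceptional lattice}
Let $S$ be an even \emph{hyperbolic} lattice, that is, an even lattice of signature $(1,\rho-1)$. We put $d(S):=|\det S|$. Isometries act from the right. A \emph{root} of $S$ is a vector $r$ with $\intf{r,r}=-2$, and $W(S)$ is the group generated by the reflections in the roots. We fix a connected component $\PPP$ of $\{x\in S\otimes\R\mid \intf{x,x}>0\}$. A \emph{chamber} is the closure in $\PPP$ of a connected component of the complement of the mirrors $r^\perp$ of the roots. The group $W(S)$ permutes the chambers simply transitively. We fix a chamber $C$ and put
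\[
G:=\{g\in\OG(S)\mid C^g=C\}.
\]

\begin{definition}[Nikulin \cite{N2}]
The \emph{exceptional lattice} $E(S)$ consists of the vectors of $S$ whose $G$-orbit is finite.
\end{definition}

For $S=S_X$ we take for $C$ the nef-and-big cone $\Nef_X$. Then $E(S_X)$ consists of the classes with finite orbit under $\Aut(X)$.

\subsection{Main results}
Let $L_{18}=U\oplus E_8\oplus E_8$ be the even unimodular hyperbolic lattice of rank $18$. A singular $K3$ surface $X$ with transcendental lattice $T_X$ has $S_X\cong L_{18}\oplus T_X(-1)$; see \cite{SI}. Our first result covers all $K3$ surfaces whose N\'eron--Severi lattice contains $L_{18}$.

\begin{theorem}\label{thm:main}
Let $S$ be an even hyperbolic lattice of rank at most $20$ that contains $L_{18}$. Then $E(S)\ne0$ if and only if $d(S)\le4$.
\end{theorem}

There are five such lattices with $d(S)\le 4$. The orthogonal complement of $L_{18}$ in them is $0$, $A_1$, $\langle-4\rangle$, $A_2$ or $2A_1$. Our second result gives the geometric consequences.

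\begin{theorem}\label{thm:geom}
For a singular $K3$ surface $X$, the following are equivalent.
\begin{enumerate}
\item We have $d(S_X)\notin\{3,4\}$.
\item No curve on $X$ is invariant under $\Aut(X)$.
\item The action of $\Aut(X)$ on $S_X\otimes\R$ is irreducible.
\item Some automorphism of $X$ has Salem degree $20$, that is, its characteristic polynomial on $S_X$ is an irreducible Salem polynomial.
\end{enumerate}
When these conditions hold, only finitely many points of $X$ have a finite orbit under $\Aut(X)$.
\end{theorem}

In (2), curves are allowed to be reducible.

\begin{remark}
We do not obtain the whole of Nikulin's list. Theorem~\ref{thm:main} is complete in Picard number $20$, but in Picard numbers $18$ and $19$ it covers only the lattices that contain $L_{18}$.
\end{remark}

\subsection{The plan of the paper}
Section~\ref{sec:cusps} recalls the symmetries attached to a cusp of a chamber. In Section~\ref{sec:nef} we introduce coordinates and construct the cusps that we need. In Section~\ref{sec:sym} we calculate how their symmetries act on the exceptional lattice. Both theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains examples.

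\section{Lattices, chambers and cusps}\label{sec:cusps}
The material of this section is standard; see \cite{N2,V1}.

\subsection{Cusps}
A \emph{cusp} of $C$ is a primitive isotropic vector $f\in S$ in the closure $\overline C$ of $C$ in $S\otimes\R$. Its \emph{frame} is the negative definite lattice $f^\perp/\Z f$. We say that $f$ has \emph{positive rank} if the roots of the frame do not span it over $\Q$. The cusps of $\Nef_X$ are the fiber classes of the elliptic fibrations of $X$, which need not have a section.

A root is \emph{positive} if it pairs non-negatively with $C$, and \emph{simple} if moreover it defines a wall of $C$. A vector in the closure of $\PPP$ lies in $\overline C$ if and only if it pairs non-negatively with every positive root.

Let $f$ be a cusp. The roots orthogonal to $f$ form an affine root system. A mirror that separates two chambers whose closures contain $f$ must pass through $f$. Hence these chambers correspond to the alcoves of the affine root system. The simple roots orthogonal to $f$ form one extended Dynkin diagram for each irreducible component of the root system of the frame. In each diagram, the sum of the roots with the usual multiplicities is $f$.

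\subsection{Eichler transformations}
For $\mu\in f^\perp$, the formula
\[
x^{\psi_\mu}:=x+\intf{x,f}\mu-\intf{x,\mu}f-\tfrac12\intf{\mu,\mu}\intf{x,f}f
\]
defines a unipotent isometry $\psi_\mu$ of $S$ that fixes $f$. It depends only on the image of $\mu$ in the frame, and $\psi_\mu^k=\psi_{k\mu}$.

\begin{lemma}\label{lem:perp}
Suppose that $\mu\in f^\perp\setminus\Z f$ is orthogonal to all roots in $f^\perp$. Then $\psi_\mu\in G$, and every vector of $S\otimes\R$ fixed by a non-trivial power of $\psi_\mu$ is orthogonal to $f$ and $\mu$. In particular, $E(S)$ is orthogonal to every cusp of positive rank.
\end{lemma}

\begin{proof}
The isometry $\psi_\mu$ fixes $f$ and all roots in $f^\perp$, so it preserves $C$. Suppose that $v$ is fixed by $\psi_{k\mu}$ with $k\neq0$. Comparing the coefficients of $\mu$ gives $\intf{v,f}=0$, and then comparing those of $f$ gives $\intf{v,\mu}=0$.
\end{proof}

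Let $R$ be an irreducible root lattice. The group $R^\vee/R$ acts on the extended Dynkin diagram of $R$: one translates the alcove by a vector of $R^\vee$, and moves it back by the affine Weyl group. The class of a minuscule fundamental weight sends the additional node to the node of that weight \cite[Ch.~VI, \S2.3]{Bou}.

We need this for $R=A_1$, where the two nodes are exchanged, and for $R=D_l$ with $l\ge4$ even. In the latter case $R^\vee/R\cong(\Z/2\Z)^2$, and each non-zero class permutes the four ends of the diagram by two disjoint transpositions. The vector class fixes the inner chain pointwise, and the two spinor classes reverse it \cite[Plate~IV]{Bou}.

\begin{lemma}\label{lem:transl}
For each vector $\mu$ of the frame of $f$, there exists $g_\mu\in G$ that fixes $f$ and acts on the extended diagram of each component $R$ through the class in $R^\vee/R$ of the orthogonal projection of $\mu$.
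\end{lemma}

\begin{proof}
On the roots $r\in f^\perp$, the isometry $\psi_\mu$ acts as the translation $r\mapsto r-\intf{r,\mu}f$. The closure of the chamber $C^{\psi_\mu}$ contains $f$. Hence a product $w$ of reflections in roots of $f^\perp$ maps this chamber to $C$. We take $g_\mu:=\psi_\mu w$.
\end{proof}

\section{The cone $\Nef_X$}\label{sec:nef}
In Sections~\ref{sec:nef} and~\ref{sec:sym}, we assume that
\[
S=L_{18}\oplus T(-1),\qquad \rank T\in\{1,2\},\qquad \det T>4,
\]
where $T$ is even and positive definite. In a positive definite lattice, we write the form as a dot product and call the vectors of norm $2$ roots. Two independent roots of $T$ would generate a sublattice of determinant $3$ or $4$. Hence $T$ has at most one pair of roots, which we denote by $\pm r$ if it exists. In that case $\rank T=2$.

\subsection{Coordinates}
We describe the chamber as seen from one cusp, in the manner of Conway \cite{Co} and Borcherds \cite{Bo}. Let $\epsilon_1,\dots,\epsilon_{16}$ be the standard basis of $\R^{16}$. Let $\Gamma$ be the even unimodular lattice generated by the integral vectors with even coordinate sum and by $\sigma:=(\frac12,\dots,\frac12)$. Put $K:=\Gamma\oplus T$. Since $L_{18}\cong U\oplus\Gamma(-1)$, we can write
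\[
S=\Z\oplus\Z\oplus K,\qquad
\intf{(h,k,\lambda),(h',k',\lambda')}=hk'+h'k-\lambda\cdot\lambda'.
\]
We choose $\PPP$ so that it contains $(1,1,0)$, and put
\[
z:=(0,1,0),\qquad \iota(\xi):=(1,\xi^2/2,\xi)\quad\text{for }\xi=(x,\tau)\in\R^{16}\oplus(T\otimes\R).
\]
The vectors $z$ and $\iota(\xi)$ are isotropic. We identify $v=(0,k,\lambda)\in z^\perp\otimes\Q$ with the affine function
\[
v(\xi):=\intf{v,\iota(\xi)}=k-\lambda\cdot\xi.
\]
The roots
\[
\alpha_0:=1-x_1-x_2,\qquad \alpha_i:=x_i-x_{i+1}\ \ (1\le i\le15),\qquad \alpha_{16}:=x_{15}+x_{16}
\]
form a diagram of type $\widetilde D_{16}$. Its inner chain is $\alpha_2,\dots,\alpha_{14}$. The ends $\alpha_0,\alpha_1$ are attached to $\alpha_2$, and the ends $\alpha_{15},\alpha_{16}$ are attached to $\alpha_{14}$. If $r$ exists, we also put
\[
\gamma:=1-r\cdot\tau.
\]
Let $A$ be the alcove defined by $\alpha_i\ge0$ for all $i$, together with $0\le\gamma\le1$ if $r$ exists. We take for $C$ the chamber with cusp $z$ that corresponds to $A$. A root $u=(h,k,\lambda)$ is then positive if and only if either $h>0$, or $h=0$ and $u\ge0$ on $A$. For $h>0$, the equation $2hk=\lambda^2-2$ gives
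\begin{equation}\label{eq:ball}
\intf{u,\iota(\xi)}=\frac{(\lambda-h\xi)^2-2}{2h}.
\end{equation}

\subsection{A criterion for cusps}
\begin{lemma}\label{lem:criterion}
Let $\xi\in A$ and an integer $m\ge2$ satisfy $m\xi\in K$ and $m\,\xi^2\in2\Z$. Suppose that
\[
\dist(h\xi,K)^2\ge2\qquad\text{for }h=1,\dots,m-1.
\]
Then $m\,\iota(\xi)$ is a cusp of $C$. Up to the sign of the form, its frame is
\begin{equation}\label{eq:frame}
K_\xi:=\{\lambda-h\xi\mid \lambda\in K,\ h\in\Z,\ \lambda\cdot\xi-h\xi^2/2\in\Z\}.
\end{equation}
Moreover, $K_\xi\cap K=\{\lambda\in K\mid\lambda\cdot\xi\in\Z\}$.
\end{lemma}

\begin{proof}
The vector $f:=m\,\iota(\xi)$ belongs to $S$. It is primitive, because $\xi$ has order exactly $m$ modulo $K$. Suppose that a positive root $u=(h,k,\lambda)$ satisfies $\intf{u,f}<0$. Since $\xi\in A$, we have $h>0$, and \eqref{eq:ball} gives $(\lambda-h\xi)^2<2$. By the hypothesis, $m$ divides $h$. Since $K$ is even, it follows that $\lambda=h\xi$. Then $k=h\xi^2/2-1/h$ is not an integer, which is a contradiction. Thus $f\in\overline C$.

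A vector $(h,k,\lambda)$ is orthogonal to $f$ exactly when $k=\lambda\cdot\xi-h\xi^2/2$, and its norm is then $-(\lambda-h\xi)^2$. This proves \eqref{eq:frame}. If $\lambda-h\xi\in K$, then $m$ divides $h$, and after subtracting a multiple of $f$ we may assume $h=0$. This proves the last assertion.
\end{proof}

\subsection{Table of cusps}
\begin{definition}
Let $t\in T$ have norm $t^2=2a$. We call $t$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item The vector $t$ is a shortest vector of $t+2T$.
\item If $r$ exists, then $0\le r\cdot t\le2$.
\item We have $a\ge2$. If $a=2$ and $r$ exists, then $r\cdot t=1$.
\end{enumerate}
\end{definition}

An admissible vector exists. If $\rank T=1$, the admissible vectors are the two generators, and $a\ge3$. If $\rank T=2$, choose a basis $t_1,t_2$ with $0\le2\,t_1\cdot t_2\le t_1^2\le t_2^2$, where $t_1=r$ if $r$ exists. Then $t_2$ is admissible unless $T\cong\langle2\rangle\oplus\langle4\rangle$, in which case $t_1+t_2$ is admissible.

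We put
\[
p_j:=\tfrac12(\epsilon_1+\dots+\epsilon_j)\quad(2\le j\le14),\qquad q:=\tfrac12(p_2+p_{10}).
\]
Then $\alpha_j(p_j)=1/2$, and $\alpha_i(p_j)=0$ for $i\ne j$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cllccc}
\text{No.}&\xi&\text{condition}&m&h=1&h=2\\ \hline
1&(p_8,0)&&2&2+0&\\
2&(p_6,r/2)&r\text{ exists}&2&\frac32+\frac12&\\
3&(p_j,t/2)&j\in\{4,6,8\},\ j\equiv2a\bmod4&2&\frac j4+\frac a2&\\
4&(p_7,t/4)&a\equiv2\bmod4&4&\frac74+\frac a8&1+\frac a2\\
5&(q,t/2)&a\text{ even}&4&1+\frac a2&2+0
\end{array}
\]
\caption{Cusps of positive rank. The last two columns give lower bounds for $\dist(h\xi,K)^2$, written as the sum of the contributions of $\Gamma$ and $T$.}\label{table:cusps}
\end{table}

\begin{proposition}\label{prop:cusps}
Let $t$ be admissible of norm $2a$. For each row of Table~\ref{table:cusps} whose condition holds, $m\,\iota(\xi)$ is a cusp of positive rank.
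\end{proposition}

\begin{proof}
In each row we have $\xi\in A$ and $m\xi\in K$. The values of $m\,\xi^2$ are
\[
4,\qquad 4,\qquad (j+2a)/2,\qquad 7+a/2,\qquad 4+2a,
\]
and these are even.

The coordinates of a vector of $\Gamma$ lie either all in $\Z$ or all in $\frac12+\Z$. The contributions of $\Gamma$ in the table follow by rounding the coordinates in these two ways. For $2p_7$ we also use that its coordinate sum is odd. Since $t$ is shortest in $t+2T$, the point $t/2$ lies in the Voronoi cell of $0\in T$, and $t/4$ lies in the interior of this cell. The point $r/2$ also lies in the cell. This gives the contributions of $T$. When $m=4$, the distances for $h=1$ and $h=3$ are equal. All the bounds are at least $2$, so Lemma~\ref{lem:criterion} applies.

It remains to show that the roots $(x,\tau)$ of $K_\xi$ do not span. If $\tau\in T$, then $\tau=0$ or $(x,\tau)=(0,\pm r)$. Suppose that $\tau\notin T$. Then the relevant bound in the table equals $2$ and is attained. This can happen only in No.~2, or in Nos.~3--5 with $a=2$, and $\tau$ is then a shortest vector of $\tau+T$.

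We claim that $\tau\in\Q r$ in the former case, and $\tau\in\Q t$ in the latter. This is clear for the cosets of $r/2$ and $\pm t/4$. If $t+2T$ contained a vector $t'\ne\pm t$ of norm $4$, then $(t+t')/2$ and $(t-t')/2$ would be two independent roots of $T$. This proves the claim.

Consequently, in Nos.~1 and~2, and in Nos.~3--5 with $a\ge3$, every $\tau$ lies in the span of the roots of $T$. This is a proper subspace of $T\otimes\Q$. In Nos.~3--5 with $a=2$, we have $\rank T=2$. If $r$ exists, then $r\cdot\xi\notin\Z$, and so $r\notin K_\xi$. Thus every $\tau$ lies in the proper subspace $\Q t$.
\end{proof}

\section{Symmetries of the chamber}\label{sec:sym}
\subsection{Coefficients of an exceptional vector}
Put $E:=E(S)\otimes\Q$. We apply Lemma~\ref{lem:perp} to $z$ and the vectors of $T$ orthogonal to the roots of $T$. It shows that each $v\in E$ can be written uniquely as
\[
v=\sum_{i=0}^{16}n_i\alpha_i+\kappa\gamma,
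\]
where the last term is absent if $r$ does not exist. We regard $n_i$ and $\kappa$ as linear forms on $E$. \emph{Every equation between them is meant to hold on the whole of $E$.} Since $E$ is $G$-invariant, such an equation may be applied to $v^g$ for any $g\in G$. By Lemma~\ref{lem:perp} and Proposition~\ref{prop:cusps}, we have
\begin{equation}\label{eq:vanish}
v(\xi)=0\qquad\text{for all $v\in E$ and all points $\xi$ of Table~\ref{table:cusps}.}
\end{equation}

Lemma~\ref{lem:transl}, applied to $z$ and $\mu=\sigma$, gives $\theta\in G$ with $\alpha_i^\theta=\alpha_{16-i}$ for all $i$ and $\gamma^\theta=\gamma$. Thus an equation remains valid when each $n_i$ is replaced by $n_{16-i}$. We refer to this as \emph{symmetry}.

\subsection{Splitting the diagram}\label{subsec:split}
Let $\xi=(p_j,t/2)$ be as in No.~3, and put $z_j:=2\iota(\xi)$, so that $\intf{z,z_j}=2$. Suppose first that $(j,a)\ne(4,2)$. Then $\dist(\xi,K)^2>2$, so all roots of $K_\xi$ lie in $K$. They form a system $D_j+D_{16-j}$, together with the component $\{\pm r\}$ if $r$ exists and $r\cdot t$ is even. Put
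\[
I_1:=\{0,\dots,j-1\},\qquad I_2:=\{j+1,\dots,16\}.
\]
Let $m_i:=1$ for $i\in\{0,1,j-1,j+1,15,16\}$, and $m_i:=2$ otherwise. For $\nu=1,2$, the $\nu$th extended diagram of type $D$ at $z_j$ consists of the $\alpha_i$ with $i\in I_\nu$ and the root
\[
\beta_\nu:=z_j-\sum_{i\in I_\nu}m_i\alpha_i.
\]

For $e\in\{0,1,j-1\}$, let $\pi_e$ be the involution of the first diagram that exchanges $\beta_1$ with $\alpha_e$ and exchanges the other two ends. On the inner chain, it is the identity if $e=j-1$, and it is $\alpha_i\mapsto\alpha_{j-i}$ otherwise. For $e'\in\{j+1,15,16\}$, we define $\pi_{e'}$ on the second diagram in the same way. On the inner chain, it is the identity if $e'=j+1$, and it is $\alpha_i\mapsto\alpha_{16+j-i}$ otherwise. We let $\pi_\varnothing$ be the identity.

We say that $g\in G$ has \emph{type $(e,e')$ at $z_j$} if it acts on the two diagrams by $\pi_e$ and $\pi_{e'}$. Put $\delta:=\epsilon_1+\epsilon_{16}$.

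\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lll}
\text{condition}&\mu&(e,e')\\ \hline
j+2a\equiv0\bmod8&-\xi&(0,\varnothing)\\
j+2a\equiv4\bmod8&\delta-\xi&(1,j+1)\\
j-2a\equiv0\bmod8&\sigma-\xi&(\varnothing,16)\\
j-2a\equiv4\bmod8&\sigma+\delta-\xi&(j-1,15)
\end{array}
\]
\caption{Symmetries at $z_j$}\label{table:types}
\end{table}

\begin{proposition}\label{prop:types}
{\rm(1)} Suppose that $(j,a)\ne(4,2)$. For each row of Table~\ref{table:types} whose condition holds, $\mu$ belongs to $K_\xi$, and $g_\mu$ has the indicated type at $z_j$.

{\rm(2)} If $a$ is even, including $a=2$, then there exists $\eta\in G$ such that $\alpha_i^\eta=\alpha_{20-i}$ for $6\le i\le14$.
\end{proposition}

\begin{proof}
(1) We have $\xi^2/2=(j+2a)/8$, $\delta\cdot\xi=1/2$ and $\sigma\cdot\xi=j/4$. Hence $\mu\in K_\xi$ by \eqref{eq:frame}. The minuscule weights of the first component, dual to the linear parts of $\alpha_0,\alpha_1,\alpha_{j-1}$, are
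\[
-p_j,\qquad \epsilon_1-p_j,\qquad -\epsilon_j.
\]
Those of the second component, dual to $\alpha_{j+1},\alpha_{15},\alpha_{16}$, are
\[
\epsilon_{j+1},\qquad \sigma-p_j-\epsilon_{16},\qquad \sigma-p_j.
\]
We compare them with the projections of $\mu$ modulo $D_j$ and $D_{16-j}$, and apply Lemma~\ref{lem:transl}.

(2) Take $j=4$. If $a\ne2$, one of the last two rows of the table gives $\eta$. Suppose that $a=2$. The $\R^{16}$-component of a root in $\xi+K$ is a vector of norm $1$ in $p_4+\Gamma$, and hence is supported on the first four coordinates. Therefore $D_{12}$ is still a component of the root system of $K_\xi$. The vector $\sigma-\xi\in K_\xi$ projects to a spinor class of this component, and we take $\eta:=g_{\sigma-\xi}$.
\end{proof}

\subsection{The action on $E$}
\begin{lemma}\label{lem:kappa}
If $r$ exists, then $\kappa=0$.
\end{lemma}

\begin{proof}
Choose a basis $r,t_2$ of $T$ with $b:=r\cdot t_2\in\{0,1\}$, and write $t_2^2=2c$, so that $c\ge2$.

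If $c$ is odd, we apply \eqref{eq:vanish} to $(p_6,r/2)$ and $(p_6,t_2/2)$. If $c$ is even and $b=1$, we apply it to $(p_8,0)$ and $(p_8,t_2/2)$. In both cases the $\alpha_i$ take the same values at the two points, while $\gamma$ does not. Hence $\kappa=0$.

Suppose that $c$ is even and $b=0$. Then $t:=r+t_2$ is admissible, and $a=c+1$ is odd. At $\xi=(p_6,t/2)$ we have $\gamma(\xi)=0$, so \eqref{eq:vanish} gives $n_6=0$. The cusp $z_6$ has a third diagram $\{\gamma,z_6-\gamma\}$. Table~\ref{table:types} provides $g=g_\mu$ of type $(0,\varnothing)$ or $(\varnothing,16)$; put $e:=0$ or $e:=16$ accordingly. Since $\mu\cdot r=-1$, the isometry $g$ exchanges $\gamma$ and $z_6-\gamma$. For $v\in E$ we obtain
\[
0=\intf{v^g,z}=2(n_e+\kappa).
\]
By symmetry, $n_{16-e}+\kappa=0$. Passing from $v$ to $v^g$ preserves $n_{16-e}$ and changes the sign of $\kappa$. Hence $\kappa=0$.
\end{proof}

We use the conventions that $n_\varnothing=0$, and that $n_{\pi(i)}$ means $n_k$ if $\pi$ sends $\alpha_i$ to $\alpha_k$, and $0$ if $\pi$ sends $\alpha_i$ to $\beta_1$ or $\beta_2$.

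\begin{proposition}\label{prop:rule}
Let $g\in G$ have type $(e,e')$ at $z_j$. Then
\begin{equation}\label{eq:sum}
n_e+n_{e'}=0.
\end{equation}
For $v\in E$, the coefficients $n_i'$ of $v^g$ are
\begin{equation}\label{eq:rule}
n_i'=\begin{cases}
n_{\pi_e(i)}-m_in_e&\text{if }i\in I_1,\\
n_{\pi_{e'}(i)}-m_in_{e'}&\text{if }i\in I_2.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kappa} and \eqref{eq:vanish}, we have $v=\sum_{i\ne j}n_i\alpha_i$. Define $n_i'$ by \eqref{eq:rule}. Substituting the definitions of $\beta_1$ and $\beta_2$, we find
\[
v^g=(n_e+n_{e'})z_j+\sum_{i\ne j}n_i'\alpha_i.
\]
Since $v^g\in E$ is orthogonal to $z$, the first term vanishes.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main} for $d(S)>4$}\label{subsec:large}
We fix an admissible vector $t$ of norm $2a$. By Lemma~\ref{lem:kappa}, it suffices to show that all $n_i$ vanish. Nos.~1 and~3 of Table~\ref{table:cusps} give, by \eqref{eq:vanish} and symmetry,
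\begin{equation}\label{eq:start}
\begin{aligned}
n_6=n_8=n_{10}&=0&&\text{if $a$ is odd},\\
n_4=n_8=n_{12}&=0&&\text{if $a$ is even}.
\end{aligned}
\end{equation}
Below, each type is provided by Table~\ref{table:types}, and its effect is calculated from \eqref{eq:sum} and \eqref{eq:rule}.

\medskip
\noindent\emph{The case $a\equiv3\bmod4$.}
The type $(\varnothing,16)$ at $z_6$ gives $n_{16}=0$ and
\begin{equation}\label{eq:reverse}
n_i'=n_{22-i}\qquad(7\le i\le15).
\end{equation}
From $n_8'=n_{10}'=0$ we get $n_{14}=n_{12}=0$. By symmetry, all $n_i$ with $i$ even vanish. The type $(1,7)$ at $z_6$ gives
\[
n_1+n_7=0,\qquad 0=n_2'=n_4-2n_1,\qquad 0=n_0'=n_5-n_1.
\]
Hence $n_1=n_5=n_7=0$, and by symmetry $n_{15}=n_{11}=n_9=0$. Now \eqref{eq:reverse} with $i=9$ gives $n_{13}=0$, and by symmetry $n_3=0$. Thus $E=0$.

\medskip
\noindent\emph{The case $a\equiv1\bmod4$.}
The type $(0,\varnothing)$ at $z_6$ gives $n_0=0$, and by symmetry $n_{16}=0$. The type $(5,15)$ at $z_6$ gives $n_5+n_{15}=0$ and
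\begin{align*}
0&=n_0'=n_1-n_5,&0&=n_8'=n_{14}-2n_{15},\\
0&=n_{16}'=n_7-n_{15},&0&=n_{10}'=n_{12}-2n_{15}.
\end{align*}
By symmetry, the equation $n_{14}=2n_{15}$ implies $n_2=2n_1$, and therefore also $n_2'=2n_1'$. On the other hand,
\[
n_2'=n_2-2n_5=0,\qquad n_1'=n_0-n_5=-n_5.
\]
Hence $n_5=0$. The equations above now give $n_1=n_7=n_{12}=n_{14}=n_{15}=0$, and by symmetry $n_2=n_4=n_9=n_{11}=0$. Finally, $0=n_9'=n_{13}-2n_{15}$ gives $n_{13}=0$, and by symmetry $n_3=0$. Thus $E=0$.

\medskip
For even $a$, we first prove that
\begin{equation}\label{eq:four}
n_i=0\qquad\text{for }i\notin\{2,6,10,14\}.
\end{equation}

\medskip
\noindent\emph{The case $a\equiv0\bmod4$.}
The type $(0,\varnothing)$ at $z_8$ gives $n_0=0$ and $n_i'=n_{8-i}$ for $1\le i\le7$. The type $(1,5)$ at $z_4$ gives
\[
n_1+n_5=0,\qquad 0=n_0'=n_3-n_1,\qquad 0=n_8'=n_8-2n_5.
\]
Hence $n_1=n_3=n_5=0$. The first isometry then gives $n_7=0$, and \eqref{eq:four} follows by symmetry.

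\medskip
\noindent\emph{The case $a\equiv2\bmod4$.}
No.~4 of Table~\ref{table:cusps} gives $n_7=0$, and by symmetry $n_9=0$. The type $(1,9)$ at $z_8$ gives $n_1=0$, then $0=n_7'=n_0$, and
\begin{equation}\label{eq:reverse2}
n_i'=n_{8-i}\qquad(2\le i\le6).
\end{equation}
By symmetry, $n_{15}=n_{16}=0$. Put $c_i:=\intf{v,\alpha_i}$ for $v\in E$. Since $n_8=n_9=n_{12}=0$, we have
\[
c_9=n_{10},\qquad c_{10}=n_{11}-2n_{10},\qquad c_{11}=n_{10}-2n_{11}.
\]
Thus $3c_9+2c_{10}+c_{11}=0$ on $E$. We apply this equation to $v^\eta$, where $\eta$ is given by Proposition~\ref{prop:types}(2), and obtain
\[
0=c_9+2c_{10}+3c_{11}=-4n_{11}.
\]
By symmetry $n_5=0$. Then \eqref{eq:reverse2} gives $n_3=0$, and by symmetry $n_{13}=0$. This proves \eqref{eq:four}.

\medskip
\noindent\emph{End of the proof for even $a$.}
No.~5 of Table~\ref{table:cusps} gives $n_2+n_{10}=0$. In both cases, the isometry at $z_8$ used above exchanges $\alpha_2$ and $\alpha_6$ and fixes $\alpha_{10}$ and $\alpha_{14}$. Hence $n_6+n_{10}=0$.

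By \eqref{eq:four}, we have $\intf{v,\alpha_i}=-2n_i$ for $i\in\{2,6,10,14\}$. Therefore $\eta$ turns the last equation into $n_{14}+n_{10}=0$, and by symmetry $n_2+n_6=0$. These four equations force $n_2=n_6=n_{10}=n_{14}=0$. Thus $E=0$. \qed

\subsection{Proof of Theorem~\ref{thm:main} for $d(S)\le4$}\label{subsec:small}
This part follows from classical results. For $S=L_{18}$ and $S=L_{18}\oplus A_1$, the group $G$ is finite \cite{N1}, and so $E(S)=S$.

The lattices $L_{18}\oplus A_2$ and $L_{18}\oplus2A_1$ belong to the singular $K3$ surfaces of discriminant $3$ and $4$. On these surfaces, the automorphisms that act trivially on $S_X$ form a group of order $3$ and $2$, respectively. Its fixed locus contains exactly six, respectively ten, irreducible curves \cite{V2,OZ}. Since this group is normal in $\Aut(X)$, the sum of these curves is invariant under $\Aut(X)$. Its class is a non-zero element of $E(S_X)$.

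Finally, $S=L_{18}\oplus\langle-4\rangle$ is the even sublattice of the odd unimodular lattice $L_{18}\oplus\Z u$, where $\intf{u,u}=-1$. Let $W'$ be the group generated by the reflections in the vectors of norm $-1$ or $-2$ of the latter lattice. By Vinberg--Kaplinskaja \cite{VK}, it has a fundamental polyhedron $D$ of finite volume with $37$ walls. We may assume that $D\subset C$ and that $u$ defines a wall of $D$.

A vector $y+ku$ of norm $-1$ or $-2$, with $y\in L_{18}$ and $\intf{y,y}<0$, must have $k=0$. Hence $D\cap u^\perp$ is a chamber of $L_{18}$. Such a chamber has $19$ walls \cite{V1}, and these are cut out by $19$ walls of $D$ defined by roots. Therefore at most $18$ walls of $D$ are defined by vectors of norm $-1$. The reflections in those walls generate a subgroup $H\subset G$ with $W'=W(S)H$, and so $H$ has finite index in $G$. Since $\rank S=19$, the group $H$ fixes a non-zero vector of $S$. Thus $E(S)\ne0$. \qed

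\subsection{Proof of Theorem~\ref{thm:geom}}
We use the following two results.

\begin{theorem}[Yu \cite{Y1}]\label{thm:Yu}
Let $X$ be a complex projective $K3$ surface. Let $l$ be the rank of the sublattice of $S_X$ generated by the fiber classes of the elliptic fibrations with infinite automorphism group. If $l$ is even and $l\ge2$, then $X$ has an automorphism of Salem degree $l$.
\end{theorem}

\begin{theorem}[Cantat--Dujardin \cite{CD}]\label{thm:CD}
Let $X$ be a compact K\"ahler surface that is not a torus. A group of automorphisms of $X$ that contains a parabolic element and preserves no algebraic curve has only finitely many finite orbits.
\end{theorem}

Suppose that $d(S_X)\in\{3,4\}$. In Section~\ref{subsec:small} we found an invariant curve. Its class is a non-zero invariant vector, so (2), (3) and (4) all fail.

Now assume (1). Theorem~\ref{thm:main} gives $E(S_X)=0$, which implies (2). The cusps of positive rank include $z$ and $2\iota(p_8,0)$. Hence the orthogonal complement in $S_X$ of all cusps of positive rank is negative definite. It is also $G$-invariant, and so it is contained in $E(S_X)=0$. Thus these cusps span $S_X\otimes\R$.

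By Lemma~\ref{lem:perp}, each such cusp $f$ has an associated isometry $\psi_\mu\in G$ of infinite order. Some power of $\psi_\mu$ is induced by an automorphism $\varphi_f$ of $X$, which is parabolic and preserves the fibration with fiber class $f$. Therefore (4) follows from Theorem~\ref{thm:Yu}, and the last assertion follows from Theorem~\ref{thm:CD}.

To prove (3), suppose that $V$ is a non-zero proper invariant subspace of $S_X\otimes\R$. If $V$ is degenerate, let $V'$ be the line $V\cap V^\perp$. Otherwise, let $V'$ be whichever of $V$ and $V^\perp$ is negative definite. A unipotent isometry that preserves $V'$ acts on it trivially. Applying this to the automorphisms $\varphi_f$ and using Lemma~\ref{lem:perp}, we see that $V'$ is orthogonal to all cusps of positive rank. This is impossible, because these cusps span. \qed

\section{Examples}\label{sec:examples}

\subsection{The Fermat quartic}
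The Fermat quartic surface has $T_X\cong\langle8\rangle\oplus\langle8\rangle$. A basis vector is admissible with $a=4$. Besides $z$, the proof uses only the four cusps given by the points
\[
(p_8,0),\qquad (p_8,t/2),\qquad (p_4,t/2),\qquad (q,t/2).
\]
These five elliptic fibrations thus suffice to show that $E(S_X)=0$, without any knowledge of generators of $\Aut(X)$.

\subsection{The surface of discriminant $7$}
This is the smallest discriminant for which the conditions of Theorem~\ref{thm:geom} hold. The lattice $T_X$ has a basis $r,t$ with $r^2=2$, $r\cdot t=1$ and $t^2=4$, so that $a=2$. The sublattice $L_{18}\oplus\Z t$ of $S_X$ is $L_{18}\oplus\langle-4\rangle$, which has a non-zero exceptional lattice.

The difference between the two lattices is visible in No.~4 of Table~\ref{table:cusps}. There $\xi=(p_7,t/4)$ is itself a root of $K_\xi$. Together with the roots of $D_7+D_9$, it spans a space of dimension $17$. Hence this cusp has positive rank in $S_X$, but not in the sublattice.

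\end{document}
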